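\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{problem}[thm]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\nr}{\mathrm{nr}}
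\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\probc}{\stackrel{\mathrm P}{\longrightarrow}}
\DeclareMathOperator{\mass}{mass}

\begin{document}

\title[Distances from masses]{Distances from masses: a short proof of the scaling limit of critical heavy-tailed random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhamidi, van der Hofstad and Sen proved that the large components of the critical rank-one random graph with degree exponent $\tau\in(3,4)$, with distances divided by $n^{(\tau-3)/(\tau-1)}$, converge to compact tree-like spaces of Minkowski dimension $(\tau-2)/(\tau-3)$. They also proved Gromov-weak convergence for every pure-jump entrance boundary of the multiplicative coalescent.

We give a short proof of both results. Along a path we count only the edges that arrived during the last $s$ units of time. The resulting distance is the graph distance of a multiplicative graph built on the clusters present $s$ units earlier, so it converges by the Aldous--Limic theorem on cluster masses. By Chernoff's bound it is nearly proportional to the true distance when $s$ is large. Compactness, the structure of the limits and their dimension then follow from expected numbers of paths and one application of Doob's inequality.
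\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

Scaling limits of critical random graphs have usually been found in two stages: first the masses of the components, and much later their geometry. For the Erd\H{o}s--R\'enyi graph the two stages are \cite{Al} and \cite{ABG}. For rank-one graphs with heavy-tailed weights, the masses were treated in \cite{AL,BHL} and the geometry by Bhamidi, van der Hofstad and Sen \cite{BHS}. Their proof, like the later ones reviewed in Section~\ref{sec:discussion}, passes through a limit theorem for random trees. We show that no such theorem is needed, because the limit of the distances can be deduced from the limit of the masses.

\medskip
\noindent{\bf Contributions of this paper:} We reprove the three main results of \cite{BHS}, namely Theorems 1.2, 1.8 and 1.9 there. The contribution lies in the proof, which is shortened in three places.
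\begin{enumerate}[\upshape (i)]
\item {\bf Convergence:} Counting recently added edges reduces Gromov-weak convergence to convergence of masses at an earlier time in the critical window.
\item {\bf Compactness:} A one-line recursion and a first moment bound show that every long path meets a vertex of high weight.
\item {\bf Dimension:} A first moment bound on the masses of balls gives the lower bound, even for the Hausdorff dimension.
\end{enumerate}

\noindent{\bf Organization of the paper:} The results are stated in Sections~\ref{sec:rank-one} and~\ref{sec:mc}. Section~\ref{sec:def} lists the theorems that we quote and describes the limits. Section~\ref{sec:discussion} discusses earlier work. Sections~\ref{sec:paths}--\ref{sec:special} contain the proofs, and Section~\ref{sec:open} poses two questions.

\medskip
\noindent{\bf Notation:} We write $[K]=\{1,\dots,K\}$. Random variables $X_n\ge0$ are \emph{bounded below in probability} if $\lim_{h\downarrow0}\limsup_n\pr(X_n\le h)=0$. For a metric measure space $X$, the space $bX$ has all distances multiplied by $b$. For $\tau\in(3,4)$ we put
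\[
a=\frac1{\tau-1}\in\Big(\frac13,\frac12\Big),\qquad \eta=1-2a=\frac{\tau-3}{\tau-1},\qquad \rho=1-a,\qquad \pi=\frac\rho\eta=\frac{\tau-2}{\tau-3}.
\]

\subsection{Rank-one random graph}\label{sec:rank-one}
Let $W\ge0$ have distribution function $F$, and suppose that
\begin{equation}\label{eq:F}
\lim_{y\to\infty}y^{\tau-1}(1-F(y))=c_F\in(0,\infty),\qquad \E W^2=\E W.
\end{equation}
Let $g(u)=\inf\{y\ge0:1-F(y)\le u\}$, $w_v=g(v/n)$ and $\ell_n=\sum_{v\le n}w_v$. Fix $\lambda\in\bR$. The critical Norros--Reittu graph \cite{NR} on $[n]$ contains each edge $uv$ independently with probability
\[
1-\exp\big(-(1+\lambda n^{-\eta})w_uw_v/\ell_n\big).
\]
Let $\vM_n^{\nr}(\lambda)$ list its components in decreasing order of their numbers of vertices. Each carries the graph distance and the probability measure proportional to the weights.

\begin{thm}[Scaling limit of the rank-one graph]\label{thm:nr}
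Under \eqref{eq:F} there is a sequence $\vM_\infty^{\nr}(\lambda)$ of random compact metric measure spaces such that
\[
n^{-\eta}\,\vM_n^{\nr}(\lambda)\convd\vM_\infty^{\nr}(\lambda)
\]
in the product Gromov--Hausdorff--Prokhorov topology. Almost surely, each term $M$ of the limit has the following properties.
\begin{enumerate}[\upshape (a)]
\item $M$ arises from a random compact real tree $\cT$ by identifying finitely many pairs of points.
\item Call $z\in\cT$ a \emph{hub} if $\cT\setminus\{z\}$ has infinitely many components. The hubs form an infinite dense subset of $\cT$.
\item The Minkowski, packing and Hausdorff dimensions of $M$ all equal $\pi$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.2]{BHS}. The density assumption on $F$ made there is not needed, and (c) includes \cite[Conjecture 1.3]{BHS}. We do not claim these refinements as new; see \cite{BDW1,BDW2}.

\subsection{Components of the multiplicative coalescent}\label{sec:mc}
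Let $\vx=(x_v)$ be a finite or infinite sequence of nonnegative weights, and attach independent rate-one exponential variables $E_{uv}$ to the unordered pairs of distinct indices. The graph $\cG(\vx,t)$ contains the edge $uv$ when $E_{uv}\le tx_ux_v$. Put $\mass(A)=\sum_{v\in A}x_v$. As $t$ grows, the masses of the components evolve as the multiplicative coalescent. Let $\ell^p_\downarrow$ be the set of nonincreasing nonnegative sequences in $\ell^p$.

\begin{ass}\label{ass:mc}
For each $n$ we are given $x_1\ge\dots\ge x_n\ge0$ and $t>0$, all depending on $n$. Write $\sigma=\sum_vx_v^2$ and $\theta_v=x_v/\sigma$. There are $\vc\in\ell^3_\downarrow\setminus\ell^2_\downarrow$ and $\lambda\in\bR$ such that, as $n\to\infty$,
\[
\sigma\to0,\qquad\theta_j\to c_j\ \text{ for each }j,\qquad\sum_v\theta_v^3\to\sum_jc_j^3,\qquad\lambda_n:=t-\frac1\sigma\to\lambda.
\]
\end{ass}

Let $\vM_n=(\cC_i:i\ge1)$ list the components of $\cG(\vx,t)$ of positive mass by decreasing mass, with ties broken arbitrarily, and then continue with one-point spaces of mass zero. Each component carries the graph distance $d$ and the normalized mass measure.

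\begin{thm}[Gromov-weak convergence]\label{thm:gw}
Under Assumption~\ref{ass:mc}, $\sigma\vM_n$ converges in distribution in the product Gromov-weak topology. The law of the limit $\vM^{\vc}_\infty(\lambda)$ depends only on $\vc$ and $\lambda$.
\end{thm}

\begin{thm}[Power-law weights]\label{thm:ghp}
Suppose in addition that, for some $\tau\in(3,4)$, some $C<\infty$ and all large $n$,
\begin{equation}\label{eq:P}
\theta_K\le CK^{-a}\quad\text{and}\quad\sum_{v\le K}\theta_v^2\ge K^\eta/C\qquad\text{for all }K\in[n].
\end{equation}
Then the terms of $\vM^{\vc}_\infty(\lambda)$ are almost surely compact and have properties {\upshape(a)--(c)}, and the convergence holds in the product Gromov--Hausdorff--Prokhorov topology.
\end{thm}

\begin{cor}\label{cor:power}
If $c_j=\alpha j^{-a}$ with $\alpha>0$, then for every $\lambda$ the terms of $\vM^{\vc}_\infty(\lambda)$ are almost surely compact and have properties {\upshape(a)--(c)}.
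\end{cor}

Theorem~\ref{thm:gw} and Corollary~\ref{cor:power} contain Theorems 1.8 and 1.9 of \cite{BHS}.

\section{Definitions and limit objects}\label{sec:def}

\subsection{Convergence of metric spaces}
A metric measure space is a complete separable metric space with a Borel probability measure, which we take to have full support. Given a random sequence $\vX=((X_i,d_i,\mu_i):i\ge1)$ of such spaces, draw conditionally independent points $U_{ik}$ with laws $\mu_i$, and define the \emph{$m$-sample}
\[
D_m(\vX)=\big(d_i(U_{ik},U_{il}):i,k,l\in[m]\big).
\]
For deterministic spaces, Gromov-weak convergence means convergence in law of the sampled distances. Gromov--Hausdorff--Prokhorov (GHP) convergence of compact spaces means that, after isometric embedding in a common space, the sets converge in the Hausdorff sense and the measures converge weakly. We use three standard facts, in which $B(u,\eps)$ is a closed ball.

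\begin{enumerate}[\upshape (F1)]
\item \cite[Proposition 2.6, Theorem 3, Remark 3.2]{GPW} The laws of the $m$-samples determine the law of $\vX$. Random spaces $(X_n,d_n,\mu_n)$ are Gromov-weakly tight if, for independent samples $U,U'$ from $\mu_n$, the variables $d_n(U,U')$ are tight and $\mu_n(B(U,\eps))$ is bounded below in probability for each $\eps>0$.
\item \cite[Theorem 6.1]{ALW} If compact spaces $X_n$ converge Gromov-weakly and $\liminf_n\inf_u\mu_n(B(u,\eps))>0$ for each $\eps>0$, then the limit is compact and the convergence is GHP. By Skorokhod representation along subsequences, the same holds for joint convergence in distribution when these infima are bounded below in probability.
\item \cite[Lemma 2.1]{EPW} A compact Gromov--Hausdorff limit of compact real trees is a real tree.
\end{enumerate}

We also use L\'evy's theorem \cite{Le}: if a series $\sum_kX_k$ of independent variables converges almost surely and $\prod_k\max_y\pr(X_k=y)=0$, then its sum has no atoms.

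\subsection{Limits of the masses}
For $\vc\in\ell^3_\downarrow\setminus\ell^2_\downarrow$ and independent exponential variables $\xi_j$ of rates $c_j$, let
\[
V(y)=\lambda y+\sum_j\big(c_j\ind\{\xi_j\le y\}-c_j^2y\big),\qquad y\ge0 .
\]
Let $\vZ(\lambda)=(Z_i(\lambda))$ be the decreasing sequence of lengths of the excursions of $V$ above its running infimum. The next theorem is the only result on random graphs that we quote. It is also an input of \cite{BHS}.

\begin{thm}[{Aldous and Limic \cite[Propositions 7 and 14]{AL}}]\label{thm:AL}
Let $\vx$ be as in Assumption~\ref{ass:mc}. For each $\lambda'\in\bR$, the ranked component masses of $\cG(\vx,\sigma^{-1}+\lambda')$ converge in distribution in $\ell^2_\downarrow$ to $\vZ(\lambda')$. Moreover $\sum_iZ_i(\lambda')=\infty$ almost surely.
\end{thm}

The last assertion appears in \cite{AL} in the following form: at any fixed positive time, $V$ is almost surely strictly above its running infimum. By Fubini's theorem, the excursions therefore cover almost all of the half-line.

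\subsection{Limits of the components}
For $s>0$, form the graph $\cG(\vZ(\lambda-s),s)$, whose vertex set is $\bN$, and give every edge length $1/s$. Let $\vM^{\vc}(\lambda,s)$ list its components by decreasing mass, with normalized mass measures. Lemma~\ref{lem:cont} shows that this is well defined. We will prove that the limit in Theorem~\ref{thm:gw} is characterized by
\begin{equation}\label{eq:limit}
D_m\big(\vM^{\vc}(\lambda,s)\big)\convd D_m\big(\vM_\infty^{\vc}(\lambda)\big)\quad\text{as }s\to\infty,\qquad m\ge1.
\end{equation}
The limit in Theorem~\ref{thm:nr} is $(\E W)^{-1}\vM^{\vc}_\infty\big((\lambda+\zeta)/\E W\big)$, where
\begin{equation}\label{eq:nrpar}
c_j=\frac{(c_F/j)^a}{\E W},\qquad\zeta=-\frac{c_F^{2a}}{\E W}\sum_{j\ge1}\Big(\int_{j-1}^ju^{-2a}\,du-j^{-2a}\Big).
\end{equation}

\section{Discussion}\label{sec:discussion}

\subsection{Earlier proofs}
In \cite{BHS}, a component with a given vertex set is written as a tilted $\mathbf p$-tree with extra edges. The authors prove uniform integrability of the tilt and its joint convergence with the tree. For compactness they use height estimates for branching processes with infinite variance. Broutin, Duquesne and Wang \cite{BDW1,BDW2} obtain GHP convergence and fractal dimensions for much more general weights. They embed the graph in a Galton--Watson forest by means of a queue, and rely on the convergence theory of height processes of L\'evy trees. Blanc-Renaudie \cite{BR1,BR2} studies inhomogeneous continuum random trees (ICRTs), and connected graphs with given degrees and surplus, by stick-breaking. For the configuration model see \cite{BDHS1,BDHS2,CG}.

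The present proof uses no tilting, height process, stick-breaking or branching process. It also describes the limit differently. We obtain \eqref{eq:limit}, and do not rederive the construction from tilted ICRTs given in \cite[Section 2.3]{BHS}. By uniqueness of limits, the two descriptions give the same law.

\subsection{Sources of the ideas}
Contracting the clusters of an earlier time and comparing distances with those in the contracted graph is a known way to prove universality \cite{BBSW,BDHS1,BBN}. In those papers the clusters are barely subcritical, and the metric scaling limit of the contracted graph comes from a tree-based theorem. Here we step back only a bounded time $s$ inside the critical window, so the contracted graph converges without rescaling. The recent edges play the role of the Poisson cuts that Aldous and Pitman \cite{AP} place on continuum trees. Lemma~\ref{lem:cont} is a version, with distances, of Aldous's Feller property \cite{Al}.

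From \cite{BHS} we keep the plan for compactness, which is to show that high-weight vertices form a net and have heavy neighbourhoods. We also keep their use of this net to bound the dimension from above. Our lower bound is a tree-graph estimate in the manner of \cite{AN}; a similar estimate is applied to pairs of high-weight vertices in \cite{BHS}. Lemma~\ref{lem:hub} uses Sellke's construction of an epidemic \cite{Se}. The two facts about the rank-one graph checked in Section~\ref{sec:special} go back to \cite{BHL}.

\subsection{Overview of the proof}
Section~\ref{sec:paths} bounds expected numbers of paths and studies the neighbourhood of a high-weight vertex. Section~\ref{sec:gw} proves Theorem~\ref{thm:gw}; the central step is Proposition~\ref{prop:late}. Sections~\ref{sec:ghp} and~\ref{sec:dim} prove Theorem~\ref{thm:ghp}. Section~\ref{sec:special} deduces Corollary~\ref{cor:power} and Theorem~\ref{thm:nr}.

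\section{Proofs: Paths and high-weight vertices}\label{sec:paths}

Assumption~\ref{ass:mc} is in force in Sections~\ref{sec:paths}--\ref{sec:dim}, and $n$ is taken large. Constants $C$ may change from line to line and may depend on a fixed vertex $j$. They do not depend on $n$, $K$, $\eps$ or $\delta$. Paths are self-avoiding, and a single vertex is a path of length $0$. In $G=\cG(\vx,t)$ we write $u\leftrightarrow v$ when $u$ and $v$ are connected, $\cC(j)$ for the component of $j$, and $B(u,\eps)=\{v:\sigma d(u,v)\le\eps\}$.

\subsection{Counting paths}
Let $\nu_K=t\sum_{v>K}x_v^2$. Then $\nu_0=t\sigma=1+\lambda_n\sigma$, and
\begin{equation}\label{eq:nu}
\frac{1-\nu_K}\sigma=\nu_0\sum_{v\le K}\theta_v^2-\lambda_n\ \longrightarrow\ S_K:=\sum_{v\le K}c_v^2-\lambda .
\end{equation}
Since $\vc\notin\ell^2$, we have $S_K\to\infty$ and $c_j>0$ for all $j$. The edge $uv$ is present with probability at most $tx_ux_v$. Hence, for $\ell\ge1$,
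\begin{equation}\label{eq:path}
\pr\big((v_0,\dots,v_\ell)\text{ is a path}\big)\le tx_{v_0}x_{v_\ell}\prod_{0<k<\ell}tx_{v_k}^2,
\end{equation}
and, for $\ell\ge0$,
\begin{equation}\label{eq:wpath}
x_{v_0}x_{v_\ell}\,\pr\big((v_0,\dots,v_\ell)\text{ is a path}\big)\le t^{-1}\prod_{0\le k\le\ell}tx_{v_k}^2 .
\end{equation}
Let $\Lambda=\Lambda(\vx,t)$ be the sum of $\prod_ktx_{v_k}^2$ over all finite sequences of distinct vertices, including the empty one. Such a sequence has $k\le K$ entries in $[K]$, and these separate $k+1$ possibly empty strings of other vertices. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda\le\frac1{1-\nu_K}\sum_{k=0}^K\Big(\frac{\nu_0-\nu_K}{1-\nu_K}\Big)^k\qquad\text{whenever }\nu_K<1.
\end{equation}
The bounds \eqref{eq:path}--\eqref{eq:Lambda} hold for any square-summable weights and any $t>0$, so $\Lambda$ is always finite. Under Assumption~\ref{ass:mc}, fixing one $K$ with $S_K>0$ and using \eqref{eq:nu} gives $\Lambda\le C/\sigma$.

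Let $N(u,v)$ be the expected number of paths from $u$ to $v$ in $G$, and let $N_\eps(u,v)$ be the expected number of those of length at most $\eps/\sigma$. The \emph{surplus} of a connected graph is the number of edges outside a spanning tree.

\begin{lem}[First moment bounds]\label{lem:count}\leavevmode
\begin{enumerate}[\upshape (a)]
\item For fixed $j$, all $u\neq v$, all $z$, and $\sigma\le\eps\le1$,
\[
N(j,z)\le C\theta_z,\qquad N_\eps(u,v)\le C\eps\,\theta_u\theta_v,\qquad\sum_wx_wN_\eps(z,w)\le C\eps\,\theta_z .
\]
\item For fixed $j$, the surplus of $\cC(j)$ has bounded expectation.
\item For every $\eps>0$,
\[
\lim_{K\to\infty}\limsup_n\ \E\sum_{u\leftrightarrow v}x_ux_v\ind\{B(u,\eps)\cap[K]=\emptyset\}=0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $z\ne j$, \eqref{eq:path} gives $N(j,z)\le tx_jx_z\Lambda\le C\theta_z$. The case $z=j$ holds because $\theta_j\to c_j>0$. Next,
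\[
N_\eps(u,v)\le tx_ux_v\sum_{1\le\ell\le\eps/\sigma}\nu_0^{\ell-1}\le C\eps\,\theta_u\theta_v .
\]
The third bound follows, since $\sum_wx_w\theta_w=1$ and the term $w=z$ is $x_z\le\eps\theta_z$.

(b) The surplus is at most the number of cycles. The expected number of cycles through $z$ is at most $tx_z^2\Lambda\le C\theta_z^2$. Each cycle in $\cC(j)$ is reached from $j$ by a path that meets it only in the path's last vertex $z$. Disjoint sets of edges are independent, so the expected surplus is at most $C\sum_zN(j,z)\theta_z^2\le C\sum_z\theta_z^3\le C$.

(c) Each pair counted is joined by a path $(v_0,\dots,v_\ell)$ with $v_k>K$ for all $k\le\min(\ell,\eps/\sigma)$. Sum \eqref{eq:wpath} separately over $\ell\le\eps/\sigma$ and $\ell>\eps/\sigma$. If $S_K>0$, the expectation is at most
\[
t^{-1}\big((1-\nu_K)^{-1}+\nu_K^{\eps/\sigma}\Lambda\big).
\]
By \eqref{eq:nu}, the upper limit of this in $n$ is at most $1/S_K+C\e^{-\eps S_K}$.
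\end{proof}

\subsection{The neighbourhood of a high-weight vertex}
Let $A_n(j,r)$ be $\sigma$ times the largest $\ell\ge0$ such that $r$ paths of length $\ell$ start at $j$ and are otherwise disjoint.

\begin{lem}[Heavy balls and many arms]\label{lem:hub}
For fixed $j$, $r$ and $\eps>0$, both $\mass(B(j,\eps))$ and $A_n(j,r)$ are bounded below in probability.
\end{lem}

\begin{proof}
Take independent exponential variables $\xi_v$ of rates $tx_v$, for $v\ne j$, and define
\begin{equation}\label{eq:sellke}
B_0=\{j\},\qquad m_k=\mass(B_k),\qquad B_{k+1}=\{j\}\cup\{v\neq j:\xi_v\le m_k\}.
\end{equation}
Put $m_{-1}=0$. Given $B_0,\dots,B_k$, the vertices $v\notin B_k$ enter $B_{k+1}$ independently with probabilities $1-\exp(-tx_v(m_k-m_{k-1}))$. So $(B_k)$ has the law of the balls of graph radius $k$ around $j$ in $G$. Moreover $m_{k+1}-m_k=Y(m_k)$, where
\begin{align*}
Y(y)&=x_j-y+\sum_{v\ne j}x_v\ind\{\xi_v\le y\}\\
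&=x_j+\widetilde Y(y)+(\nu_0-1-tx_j^2)\,y-\sum_{v\ne j}tx_v^2(y-\xi_v)^+ .
\end{align*}
Here $\widetilde Y(y)=\sum_{v\neq j}x_v\big(\ind\{\xi_v\le y\}-tx_v\min(y,\xi_v)\big)$ is a martingale with variance at most $yt\sum_vx_v^3\le Cy\sigma^2$. The coefficient of $y$ is $O(\sigma)$. The last sum increases with $y$ and has mean at most $y^2t^2\sum_vx_v^3\le Cy^2\sigma$. By Doob's inequality,
\[
\E\sup_{y\le\delta}|Y(y)-x_j|\le C\sigma\sqrt\delta\qquad(0<\delta\le1).
\]
Thus $x_j/2\le Y\le2x_j$ on $[0,\delta]$ with probability at least $1-C\sqrt\delta$. On this event, $m_k$ starts at $x_j$ and grows by steps in $[x_j/2,2x_j]$ until it exceeds $\delta$. Hence $m_k\ge\min(\delta,kx_j/2)$ for every $k$, and some vertex of $\cC(j)$ is at distance at least $\delta/(2x_j)-1$ from $j$. Since $x_j/\sigma\to c_j>0$ and $\delta$ is arbitrary, this proves the claims for $\mass(B(j,\eps))$ and $A_n(j,1)$.

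For general $r$, replace $j$ by $r$ vertices of weight $x_j/r$. Merging these copies in the new random graph gives a graph with the law of $G$. The argument above and the bound on $N_\eps(u,v)$ used only that $t\sum_vx_v^2=1+O(\sigma)$, that $\sum_vx_v^3=O(\sigma^3)$, and that the starting weight is of order $\sigma$. All three remain true after the split. So, with probability tending to one as $n\to\infty$ and then $h\downarrow0$, every copy starts a path of length $\lfloor h/\sigma\rfloor$ and no two copies are within distance $2h/\sigma$. These $r$ paths are disjoint, and merging the copies finishes the proof.
\end{proof}

\section{Proofs: Gromov-weak convergence}\label{sec:gw}

Fix $s>0$, and put
\[
t'=\sigma^{-1}+\lambda-s,\qquad s_n=t-t',\qquad p=s_n/t,
\]
so that $s_n\to s$ and $p/\sigma\to s$. An edge of $G$ is \emph{early} if it belongs to $\cG(\vx,t')$, and \emph{late} otherwise. For $u\leftrightarrow v$, let $d_s(u,v)$ be the least number of late edges on a path from $u$ to $v$.

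\subsection{Late edges measure distance}

\begin{prop}\label{prop:late}
If $s^{1/3}>\max(1,3\lambda)$, then
\[
\limsup_n\ \E\sum_{u\leftrightarrow v}x_ux_v\ind\big\{|d_s(u,v)-p\,d(u,v)|>s^{-1/3}p\,d(u,v)\big\}\le\frac6{s^{1/3}-3\lambda}.
\]
\end{prop}

\begin{proof}
Let $\eps=s^{-1/3}$. Call a path of length $\ell$ \emph{unbalanced} if its number of late edges differs from $p\ell$ by more than $\eps p\ell$. Suppose that no path from $u$ to $v$ is unbalanced. Then a geodesic shows that $d_s(u,v)\le(1+\eps)p\,d(u,v)$. Also $d_s(u,v)\ge(1-\eps)p\,d(u,v)$, because every path has length at least $d(u,v)$. It is therefore enough to count unbalanced paths.

The pair $uv$ is a late edge with probability at most $p\,tx_ux_v$, and an early edge with probability at most $(1-p)\,tx_ux_v$. Sum over the patterns of early and late edges. The probability that $(v_0,\dots,v_\ell)$ is an unbalanced path is then at most the right side of \eqref{eq:path} multiplied by
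\[
\pr\big(|\mathrm{Bin}(\ell,p)-p\ell|>\eps p\ell\big)\le2\e^{-\eps^2p\ell/3},
\]
where we used Chernoff's bound. Multiply by $x_{v_0}x_{v_\ell}$ and sum over the vertices and over $\ell$. Since $\nu_0\le\e^{\lambda_n\sigma}$, the expectation is at most
\[
2\sigma\sum_{\ell\ge1}\nu_0^\ell\,\e^{-\eps^2p\ell/3}\le\frac{2\sigma}{\eps^2p/3-\lambda_n\sigma}\longrightarrow\frac6{s^{1/3}-3\lambda}.\qedhere
\]
\end{proof}

\subsection{Convergence of the contracted graph}

\begin{lem}\label{lem:cont}
Let $\vy^n\to\vy$ in $\ell^2_\downarrow$, where $\sum_vy_v=\infty$, and let $s_n\to s>0$. Almost surely $\cG(\vy,s)$ has infinitely many components, and their masses are positive, square-summable and distinct. For each $m$, the $m$ largest masses and the $m$-sample of the ranked components of $\cG(\vy^n,s_n)$ converge in distribution to those of $\cG(\vy,s)$.
\end{lem}

\begin{proof}
By passing to subsequences we may assume $\sum_n\|\vy^n-\vy\|_2<\infty$. Put $\bar y_v=y_v+\sum_n|y^n_v-y_v|$ and $\bar s=\sup_ns_n$, so that $\bar\vy\in\ell^2$ and $\bar y_v\ge y_v>0$. Build $\Gamma_n=\cG(\vy^n,s_n)$, $\Gamma=\cG(\vy,s)$ and $\bar\Gamma=\cG(\bar\vy,\bar s)$ from the same variables $E_{uv}$. Then $\bar\Gamma$ contains the other graphs. By \eqref{eq:wpath} and \eqref{eq:Lambda},
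\[
\E\sum_{u,v}\bar y_u\bar y_v\,\#\{\text{paths from $u$ to $v$ in }\bar\Gamma\}\le\Lambda(\bar\vy,\bar s)/\bar s<\infty .
\]
So almost surely any two vertices are joined by only finitely many paths in $\bar\Gamma$, and the components of $\bar\Gamma$ have square-summable $\bar\vy$-masses. The component masses of $\Gamma$ are then square-summable too. They are infinite in number because their sum is infinite.

To exclude ties, fix $u$ and condition on $\Gamma$ with $u$ deleted. Its component masses $m_k$ satisfy $\sum m_k^2<\infty=\sum m_k$. The component of $u$ in $\Gamma$ has mass $y_u+\sum_km_kI_k$, where the $I_k$ are independent indicators with means $1-\e^{-sy_um_k}$. These means tend to zero and have infinite sum, so by L\'evy's theorem this mass has no atoms. Almost surely it differs from every $m_k$, and hence from the mass of every other component of $\Gamma$.

Almost surely each given pair has the same status in $\Gamma_n$ as in $\Gamma$ for large $n$. Since only finitely many paths matter, the distance between two given vertices, finite or not, is eventually the same in both graphs. By dominated convergence, the restriction of $\vy^n$ to the $\Gamma_n$-component of a given vertex converges in $\ell^1$ to the restriction of $\vy$ to its $\Gamma$-component. Finally, any component of $\Gamma_n$ that misses $[K]$ has squared mass at most
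\[
\sum_{u,v>K}\bar y_u\bar y_v\ind\{u\leftrightarrow v\text{ in }\bar\Gamma\},
\]
which does not depend on $n$ and tends to zero as $K\to\infty$. As $\Gamma$ has no ties, the mass measure of the $i$th heaviest component therefore converges in $\ell^1$ for every $i$. Together with the convergence of distances, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gw}}
Contract each component of $\cG(\vx,t')$ to a single vertex, and let $\vy^n$ be the ranked masses of these components. By lack of memory of the $E_{uv}$, given the early edges, the late edges turn the contracted vertices into a copy of $\cG(\vy^n,s_n)$. The components of this graph correspond to those of $G$ and have the same masses, and its graph distance is $d_s$.

Fix $m$. Let $D_n=D_m(\sigma\vM_n)$, and let $D_n^s$ be the array of the distances $d_s/s$ between the same sampled points. Theorem~\ref{thm:AL}, Skorokhod representation and Lemma~\ref{lem:cont} give
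\[
D_n^s\convd D^s:=D_m\big(\vM^{\vc}(\lambda,s)\big)\qquad\text{as }n\to\infty,
\]
and show that
\begin{equation}\label{eq:masses}
(\mass(\cC_i):i\le m)\text{ converges in distribution to a vector with distinct positive entries.}
\end{equation}

Given the graph, two independent samples from $\cC_i$ equal $(u,v)\in\cC_i^2$ with probability $x_ux_v/\mass(\cC_i)^2$. So \eqref{eq:masses} and Proposition~\ref{prop:late} yield, in the maximum norm,
\[
\lim_{s\to\infty}\limsup_n\ \pr\big(\|D_n^s-D_n\|>2s^{-1/3}\|D_n\|\big)=0 .
\]
Outside this event, $\|D_n\|\le2\|D_n^s\|$ once $s\ge64$. Hence $(D_n)$ is tight. It follows that, for every bounded Lipschitz function $f$,
\[
\lim_{s\to\infty}\limsup_n|\E f(D_n)-\E f(D^s)|=0 .
\]
Thus every subsequential limit of $D_n$ is the limit in distribution of $D^s$ as $s\to\infty$. In particular $D_n$ converges, and its limit depends only on $\vc$ and $\lambda$.

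It remains to check the condition on balls in (F1). Let $U$ be a sample from $\cC_i$. By Lemma~\ref{lem:count}(c) and \eqref{eq:masses},
\begin{equation}\label{eq:near}
\lim_{K\to\infty}\limsup_n\ \pr\big(B(U,\eps)\cap[K]=\emptyset\big)=0 .
\end{equation}
If $j\in B(U,\eps)$, then $B(U,2\eps)\supset B(j,\eps)$. So Lemma~\ref{lem:hub} and \eqref{eq:masses} show that $\mass(B(U,2\eps))/\mass(\cC_i)$ is bounded below in probability. Now (F1) gives Theorem~\ref{thm:gw} and \eqref{eq:limit}.\qed

\section{Proofs: Gromov--Hausdorff--Prokhorov convergence}\label{sec:ghp}

In this section and the next we assume \eqref{eq:P}, fix $i$, and put $J_n=\min\cC_i$. By \eqref{eq:near}, $J_n$ is tight. By \eqref{eq:nu} and \eqref{eq:P}, there are $K_0\ge2$ and $\kappa>0$ such that, for all large $n$,
\begin{equation}\label{eq:gap}
1\ge1-\nu_K\ge\kappa\sigma K^\eta\qquad\text{for }K_0\le K\le n .
\end{equation}

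\subsection{Paths avoiding the high-weight vertices are short}
Let $L_n(K)$ be $\sigma$ times the largest number of vertices on a path of $G$ that avoids $[K]$, with $L_n(K)=0$ for $K\ge n$.

\begin{prop}\label{prop:net}
For $0<\beta<\eta$ there is $C_\beta$ such that $\pr(L_n(K)>C_\beta K^{-\beta})\le C_\beta/K$ for all $K\ge K_0$.
\end{prop}

\begin{proof}
Constants in this proof may depend on $\beta$. For $K_0\le K<n$, consider the paths that avoid $[K]$ and have both ends in $[K^2]$. Let $R_n(K)$ be $\sigma$ times the largest number of vertices on such a path. Cutting any path that avoids $[K]$ at its first and last visits to $[K^2]$, if there are any, gives
\begin{equation}\label{eq:rec}
L_n(K)\le R_n(K)+2L_n(K^2).
\end{equation}
By \eqref{eq:path} and \eqref{eq:gap}, the expected number of paths of the kind defining $R_n(K)$ with at least $K^{-\beta}/\sigma$ interior vertices is at most
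\[
K^4\,tx_1^2\,\frac{\nu_K^{K^{-\beta}/\sigma}}{1-\nu_K}\le CK^4\exp(-\kappa K^{\eta-\beta})\le CK^{-2}.
\]
If there is none, then $R_n(K)\le K^{-\beta}+2\sigma\le CK^{-\beta}$, again by \eqref{eq:gap}. So with probability at least $1-C/K$ we have $R_n(k)\le Ck^{-\beta}$ for all $K\le k<n$. On this event, iterating \eqref{eq:rec} gives
\[
L_n(K)\le C\sum_{m\ge0}2^mK^{-\beta2^m}\le CK^{-\beta}\sum_{m\ge0}2^{m-\beta(2^m-1)}\le CK^{-\beta}.\qedhere
\]
\end{proof}

If $J_n\le K$ and $L_n(K)\le\eps$, then $B(u,\eps)$ meets $[K]$ for every $u\in\cC_i$. In that case
\[
\min_{u\in\cC_i}\mass(B(u,2\eps))\ge\min_{j\le K}\mass(B(j,\eps)).
\]
By Proposition~\ref{prop:net} and Lemma~\ref{lem:hub}, the left side is therefore bounded below in probability. Now \eqref{eq:masses} and (F2) give the compactness and the GHP convergence in Theorem~\ref{thm:ghp}.

\subsection{Structure of the limit}\label{sec:structure}
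We prove (a) and (b). Choose a spanning tree $T_n$ of $\cC_i$, and call the other $k_n$ edges \emph{extra}. By Lemma~\ref{lem:count}(b) and tightness of $J_n$, the sequence $k_n$ is tight. A path visits $[K]$ at most $K$ times, so $\sigma T_n$ has diameter at most $(K+1)L_n(K)+K\sigma$ for every $K$. By Proposition~\ref{prop:net} this diameter is tight.

Mark points $z_n(l)$, $l\in\mathbb Z$, of $T_n$ as follows. Put $z_n(j)=j$ for $j\in\cC_i$. Let $z_n(-1),\dots,z_n(-2k_n)$ list the ends of the extra edges in pairs. Put $z_n(l)=J_n$ for all other $l$. Passing to a subsequence and using Skorokhod representation, we may assume that almost surely, for all $j,r,K$,
\begin{gather*}
\sigma\cC_i\to M\ \text{ (GHP)},\qquad\mass(\cC_i)\to Z\in(0,\infty),\qquad k_n\to k<\infty,\qquad J_n\to J<\infty,\\
\ind\{j\in\cC_i\}\to\ind\{j\in H\},\qquad A_n(j,r)\to A(j,r)\in(0,\infty],\qquad L_n(K)\to L(K)\in[0,\infty],
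\end{gather*}
where $H$ is a random subset of $\bN$, and that all distances between marks in $\sigma T_n$ converge. Proposition~\ref{prop:net}, the Borel--Cantelli lemma along powers of two, and monotonicity in $K$ give
\begin{equation}\label{eq:L}
L(K)=O(K^{-\beta})\quad\text{almost surely, for every }\beta<\eta .
\end{equation}

The limiting distances define a pseudometric on $H\cup\{-1,\dots,-2k\}$. Let $\cT$ be the completion of the associated metric space. For $K\ge J$ and large $n$, the finite set $H\cap[K]=\cC_i\cap[K]$ is an $L_n(K)$-net of $\sigma T_n$. It is therefore an $L(K)$-net of $\cT$. Since $L(K)\to0$, the space $\cT$ is compact, $H$ is dense in it, and $\sigma T_n\to\cT$ in the Gromov--Hausdorff sense, with marks converging to marks. Filling in the edges of $T_n$ and using (F3), we see that $\cT$ is a real tree.

A geodesic of $\cC_i$ between two marks crosses some sequence of distinct extra edges, and follows $T_n$ in between. There are boundedly many such sequences, and the extra edges have total rescaled length $k\sigma\to0$. So distances between marks in $\sigma\cC_i$ converge to distances in the space obtained from $\cT$ by identifying the $k$ marked pairs. The sets $H\cap[K]$ remain nets after adding edges or identifying points. Hence $M$ is isometric to this quotient, which proves (a). We record that
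\begin{equation}\label{eq:netM}
H\cap[K]\text{ is an $L(K)$-net of $M$ for }K\ge J .
\end{equation}

Let $j\in H$, $r\ge1$ and $0<h<A(j,r+k)$. For large $n$, there are $r+k$ otherwise disjoint paths of length $\lfloor h/\sigma\rfloor$ starting at $j$. At least $r$ of them use no extra edge, and so lie in $T_n$. By compactness, $\cT$ contains $r$ points at distance $h$ from $j$ and at distance $2h$ from one another. These lie in different components of $\cT\setminus\{j\}$. As $r$ is arbitrary, every point of the dense set $H$ is a hub. In particular $\cT$ is infinite, so its dense set of hubs is infinite. This proves (b).

\section{Proofs: Fractal dimensions}\label{sec:dim}

We keep the coupling of Section~\ref{sec:structure}. The packing and lower Minkowski dimensions both lie between the Hausdorff dimension and the upper Minkowski dimension, so two bounds suffice for (c). By \eqref{eq:P}, and since $1-3a=2\eta-\rho$,
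\begin{equation}\label{eq:sums}
\sum_{v\le K}\theta_v\le CK^\rho,\qquad\sum_{v\le K}\theta_v^2\le CK^\eta,\qquad\sum_{v>K}\theta_v^3\le CK^{2\eta-\rho}.
\end{equation}

\subsection{Upper bound on the Minkowski dimension}
For each $j$, Fatou's lemma and Lemma~\ref{lem:count}(a) give
\[
\E\big[\,|H\cap[K]|\,;J=j\big]\le\liminf_n\sum_{v\le K}N(j,v)\le CK^\rho .
\]
By Markov's inequality and the Borel--Cantelli lemma along powers of two, $|H\cap[K]|=O(K^{\rho+\delta})$ almost surely for each $\delta>0$. By \eqref{eq:L} and \eqref{eq:netM}, $M$ is covered by $O(K^{\rho+\delta})$ balls of radius $O(K^{-\beta})$. So its upper Minkowski dimension is at most $(\rho+\delta)/\beta$. Letting $\delta\downarrow0$ and $\beta\uparrow\eta$ gives the bound $\pi$.

\subsection{Lower bound on the Hausdorff dimension}

\begin{lem}[Most balls are light]\label{lem:light}
Fix $j$ and $0<q<\pi$. For all small $\eps>0$,
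\[
\limsup_n\ \E\mass\{u\in\cC(j):\mass(B(u,\eps))>\eps^q\}\le C\eps^{1-q/\pi}.
\]
\end{lem}

\begin{proof}
Let $K=\lceil\eps^{-q/\rho}\rceil$, so that $\eps K^\eta\le C\eps^{1-q/\pi}$ and $K^{-\rho}\le\eps^q$. Let $\cV$ be the set of $u\in\cC(j)$ for which $B(u,\eps)$ meets $[K]$.

Given $u\in\cC(j)$ and $v\in B(u,\eps)$, take a geodesic from $u$ to $v$, and follow a path from $j$ until it first meets the geodesic, at $z$. This gives edge-disjoint paths from $z$ to $j$, $u$ and $v$, the last two of length at most $\eps/\sigma$. For given $u,v,z$, such paths exist with probability at most $N(j,z)N_\eps(z,u)N_\eps(z,v)$.

If $u\in\cV$, take for $v$ a vertex of $[K]$ nearest to $u$. Then $z=v$ or $z>K$. Summing over $u$ with Lemma~\ref{lem:count}(a), and then using \eqref{eq:sums}, we get
\[
\E\mass(\cV)\le C\eps\sum_{v\le K}\theta_v^2+C\eps^2\sum_{v\le K}\theta_v\sum_{z>K}\theta_z^3\le C\eps K^\eta+C(\eps K^\eta)^2 .
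\]
If $u\in\cC(j)\setminus\cV$, then $z>K$ for every $v\in B(u,\eps)$. Hence
\[
\E\sum_{u\in\cC(j)\setminus\cV}x_u\mass(B(u,\eps))\le C\eps^2\sum_{z>K}\theta_z^3\le C(\eps K^\eta)^2\eps^q .
\]
Divide the second bound by $\eps^q$ and add it to the first.
\end{proof}

Let $\bar\mu$ be $Z$ times the probability measure of $M$. Embed the spaces $\sigma\cC_i$ and $M$ in a common space, so that the mass measures converge weakly to $\bar\mu$. If $u_n\in\cC_i$ converge to $u\in M$, then $\liminf_n\mass(B(u_n,\eps))\ge\bar\mu(B(u,\eps/2))$. Apply this to samples coupled so as to converge almost surely. Fatou's lemma and Lemma~\ref{lem:light} then give
\[
\E\big[\bar\mu\{u:\bar\mu(B(u,\eps/2))>\eps^q\};J=j\big]\le C\eps^{1-q/\pi}.
\]
This is summable over $\eps=2^{-m}$. So almost surely $\bar\mu(B(u,\eps))=O(\eps^q)$ for $\bar\mu$-almost every $u$. By the mass distribution principle, applied to a set of positive measure on which the implied constant is bounded, $M$ has Hausdorff dimension at least $q$. Letting $q\uparrow\pi$ proves (c) and completes the proof of Theorem~\ref{thm:ghp}.\qed

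\section{Proofs: The two special cases}\label{sec:special}

\subsection{Proof of Corollary~\ref{cor:power}}
Take $x_v=c_v/\sum_{u\le n}c_u^2$ for $v\le n$, and $t=\sigma^{-1}+\lambda$. Then $\sigma=1/\sum_{u\le n}c_u^2\to0$ and $\theta_v=c_v$. So Assumption~\ref{ass:mc} and \eqref{eq:P} hold, and Theorem~\ref{thm:ghp} applies.\qed

\subsection{Proof of Theorem~\ref{thm:nr}}
The Norros--Reittu graph is $\cG(\vx,t)$ with $x_v=n^{-\rho}w_v$ and $t=(1+\lambda n^{-\eta})n^{2\rho}/\ell_n$.

\medskip
\noindent{\bf The weights.} By \eqref{eq:F}, the nonincreasing function $g$ satisfies $g(u)\sim(c_F/u)^a$ as $u\downarrow0$, and hence $g(u)\le Cu^{-a}$ on $(0,1]$. For $r=1,2$,
\[
\E W^r-\frac1n\sum_vw_v^r=\sum_{v\le n}\int_{(v-1)/n}^{v/n}\big(g(u)^r-g(v/n)^r\big)\,du .
\]
The terms are nonnegative. By telescoping, those with $v>K$ add up to at most $g(K/n)^r/n\le Cn^{ra-1}K^{-ra}$. Applying dominated convergence to each of the first $K$ terms, we obtain
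\[
\ell_n/n=\E W+O(n^{-\rho}),\qquad\frac1n\sum_vw_v^2=\E W\big(1+(\zeta+o(1))n^{-\eta}\big),
\]
with $\zeta$ as in \eqref{eq:nrpar}. Since $\rho>\eta$, it follows that $\sigma\sim n^{-\eta}\E W$ and $t-1/\sigma\to(\lambda+\zeta)/\E W$.

Next, $\theta_v=(1+o(1))n^{-a}w_v/\E W$ uniformly in $v$. So $\theta_v\to c_v$ with $c_v$ as in \eqref{eq:nrpar}, and $\theta_v\le Cv^{-a}$. As $3a>1$, this gives $\sum\theta_v^3\to\sum c_v^3$. For some fixed $u_0>0$ we also have $\theta_v\ge v^{-a}/C$ when $v\le u_0n$, which gives the second bound in \eqref{eq:P} for all $K\le n$. Theorem~\ref{thm:ghp} now proves Theorem~\ref{thm:nr} with the components ranked by mass.

\medskip
\noindent{\bf Ranking by number of vertices.} By \eqref{eq:masses}, the two rankings agree on the first $m$ components with high probability, provided that
\begin{equation}\label{eq:size}
\max_{\cC}\big|n^{-\rho}|\cC|-\mass(\cC)\big|\probc0,
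\end{equation}
where the maximum is over all components.

Fix $j$. In the construction \eqref{eq:sellke} we have $|\cC(j)|=1+Q(\mass(\cC(j)))$, where $Q(y)=\#\{v\ne j:\xi_v\le y\}$. For fixed $y$,
\[
\operatorname{Var}Q(y)\le\E Q(y)=yt\sum_vx_v+O(1+t^2\sigma)=(y+o(1))n^\rho .
\]
So $n^{-\rho}Q(y)\to y$ in probability, and by monotonicity this is uniform on compact sets. Since $\mass(\cC(j))$ is tight, \eqref{eq:size} holds for the components that meet a fixed set $[K]$.

For $K\ge K_0$, \eqref{eq:path} and \eqref{eq:gap} show that two vertices $u\ne v$ are joined by a path avoiding $[K]$ with probability at most $tx_ux_v/(1-\nu_K)\le CK^{-\eta}\theta_u\theta_v$. Using $\sum_v\theta_v\le Cn^\rho$ and $\sum_vx_v\theta_v=1$, we get
\[
\E\sum_{\cC:\,\cC\cap[K]=\emptyset}\big(n^{-2\rho}|\cC|^2+\mass(\cC)^2\big)\le n^{1-2\rho}+\sigma+CK^{-\eta}.
\]
This tends to zero as $n\to\infty$ and then $K\to\infty$, which proves \eqref{eq:size}.\qed

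\section{Open problems}\label{sec:open}

We end with two questions about the reach of the method. At present, the only link we have between \eqref{eq:limit} and the constructions of \cite{BHS,BDW1} is that they arise from the same finite graphs.

\begin{problem}
Derive the description by tilted ICRTs directly from \eqref{eq:limit}.
\end{problem}

The limit is compact under an integral condition on $\vc$ that is weaker than a power law \cite{BDW1}. Proposition~\ref{prop:net} uses the polynomial growth in \eqref{eq:P}.

\begin{problem}
Can a path-counting argument prove compactness under that integral condition?
\end{problem}

\end{document}
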